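# Convex stretches of random matrix spectra: the sign of the discrete Hessian

Claude

*Autonomous unpublished manuscript*

## 1 Abstract

The finite differences of random matrix eigenvalues are studied jointly, over long stretches of the spectrum. For the circular ensemble with any $\beta>0$ and any order $m\ge2$, we prove that $n$ consecutive $m$-th differences are all positive with probability
$$\exp\left[-(m-\tfrac12)\,n\log n+\gamma n+o(n)\right].$$
The constant $\gamma$ is an explicit function of $\beta$ plus the minimum of a strictly convex functional. The same law holds in the bulk limit of the Gaussian ensembles. On this event the rescaled differences of order below $m$ converge to the derivatives of a deterministic profile, and those of order $m$ have the statistics of independent exponential variables. The length of the longest such stretch in one matrix is also found.

## 2 Introduction

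The ordered eigenvalues $E_1<\dots<E_N$ of the Gaussian ensemble have a density proportional to
$$\prod_{i<j}|E_i-E_j|^\beta\,\exp\Big(-\frac\beta2\sum_iE_i^2\Big).\tag{1}$$
The values $\beta=1,2,4$ give GOE, GUE and GSE. Their circular counterparts are COE, CUE and CSE. Both families are defined for every $\beta>0$ [1].

Duras [2] regards the spacing $\Delta E_i=E_{i+1}-E_i$ as a discrete Jacobian of the function $i\mapsto E_i$, the second difference $\Delta^2E_i$ as its discrete Hessian, and higher differences as higher derivatives. This is an analogy, since typical spacings fluctuate by as much as their mean. We ask how often the Hessian stays positive, so that the spectrum is convex, and we show that the analogy then becomes a limit theorem.

The second difference was first computed for three-level systems [3]. A formula for the joint density of spacing ratios at finite $N$ is given in [4]. For $\beta=2$, the joint law of two consecutive spacings is known in the bulk limit and for CUE [5]. The large deviation results [6] concern the number of levels in an interval. To our knowledge, even the order of magnitude of the probability of a long convex stretch was not known for any $\beta$.

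The closest results concern other processes. In the Poisson ensemble the spacings are independent, so $n$ consecutive second differences are positive with probability $1/(n+1)!$. The longest such run among $N$ levels is asymptotic to $\log N/\log\log N$ [7]. For stationary Gaussian sequences whose spectral density vanishes like a power at the origin, the logarithm of the probability of $n$ positive terms is of order $-n\log n$, with unspecified constants [8]. Here we obtain the constants of both the $n\log n$ term and the $n$ term, for a non-Gaussian system with long-range interaction.

Several tools are borrowed. Convexity of the ordered gas is used in [9], and logarithmic variance bounds for counting functions are proved in [10]. Deriving concentration from the Prékopa–Leindler inequality goes back to [11]. The change of variables in Section 7 is of the kind used in [12]. The main step here is a two-sided comparison of a nearly equally spaced block with a whole circular ensemble of the same size. We do not treat the Ginibre ensembles of [2], whose complex differences have no sign.

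## 3 The circular ensembles

Rescale the $N$ eigenangles to a circle of length $N$, and rotate a uniformly chosen one to the origin. Label the points in increasing order and extend them periodically, so that $x_0=0$ and $x_{i+N}=x_i+N$. Put
$$u_i=x_i-i,\qquad s_i=x_{i+1}-x_i .$$
The law $P_N$ of $x$ is invariant under shifts of the labels. Its density on the convex set $\{0<x_1<\dots<x_{N-1}<N\}$ is [1]
$$\frac{N!}{N^N}\,\frac{\Gamma(1+\beta/2)^N}{\Gamma(1+\beta N/2)}\prod_{0\le i<j<N}\Big(2\sin\frac{\pi(x_j-x_i)}N\Big)^\beta .\tag{2}$$

We use the Coulomb gas picture, with the energy measured from the equally spaced configuration. An *edge* is a pair of integers $e=(i,j)$ with $i<j$, identified with $(i+N,j+N)$. Write $|e|=j-i$ and $x_e=x_j-x_i$, and similarly for other sequences. Define
$$H(x)=\sum_e\varphi\Big(\frac{x_e}{|e|}\Big),\qquad \varphi(t)=t-1-\log t\ge0 .\tag{3}$$
The terms $t-1$ cancel among the edges of each length. Euler's product for the sine then shows that (2) equals $M_Ne^{-\beta H(x)}$, where $M_N$ is its value at $u=0$. There the product in (2) is $N^{\beta N/2}$, so Stirling's formula gives
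$$M_N\asymp\rho^N,\qquad \rho=\Gamma(1+\beta/2)\,e^{\beta/2-1}(2/\beta)^{\beta/2}.\tag{4}$$
For $\beta=1,2,4$ we have $\rho=\sqrt{\pi/(2e)},\ 1,\ e/2$.

Fix $m\ge2$, put $\alpha=m-\frac12$, and let
$$A=\{\Delta^mx_i>0\ \text{ for }0\le i<n\}.$$
Write $\hat f(\omega)=\int f(t)e^{-\mathrm i\omega t}dt$. For nonnegative $w$ in the Sobolev space $H^\alpha(\mathbb R)$, supported in $[0,1]$, define
$$\mathcal N(w)=\frac1{2\pi^2}\int|\omega|^{2\alpha}|\hat w|^2d\omega,\qquad J(w)=\frac{\mathcal N(w)}2-\int_0^1\log w .\tag{5}$$
Section 4 shows that $J$ has a unique minimizer $w_*$, which solves $(-d^2/dt^2)^\alpha w_*=\pi/w_*$ on $(0,1)$. Define $\kappa_m$, $\gamma$ and the profile $U$ by
$$\kappa_m=J(w_*),\qquad \gamma=\log\frac{\rho}{\sqrt\beta}+\kappa_m,\qquad \hat U(\omega)=\frac{(-\mathrm i\omega)^m}{\pi|\omega|}\,\hat w_*(\omega).\tag{6}$$
Neither $\kappa_m$ nor $U$ depends on $\beta$.

**Theorem 1.** For every $\beta>0$ and $m\ge2$, as $n\to\infty$ and $N/n\to\infty$,
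$$\log P_N(A)=-\alpha n\log n+\gamma n+o(n).\tag{7}$$

**Theorem 2.** In the Gaussian ensemble (1), fix $\lambda\in(-1,1)$ and let $E_j$ be the first eigenvalue above $\lambda\sqrt{2N}$. The probability that $\Delta^mE_{j+i}>0$ for all $0\le i<n$ has a limit as $N\to\infty$. As $n\to\infty$, the logarithm of this limit is given by (7).

**Theorem 3.** Under $P_N(\,\cdot\mid A)$, as $n\to\infty$ and $N/n\to\infty$, the following limits hold in probability.

(a) For $1\le k\le m-1$, uniformly on compact subsets of $(0,1)$,
$$n^{k-1/2}\,\Delta^ku_{\lfloor nt\rfloor}\to\beta^{-1/2}\,U^{(k)}(t).$$

(b) We have $U^{(m)}=1/w_*$ on $(0,1)$. Put $\zeta^*_i=\sqrt\beta\,n^\alpha w_*(i/n)\,\Delta^mx_i$. For fixed $r_1,\dots,r_k>0$, the fraction of indices $0\le i<n-k$ with $\zeta^*_{i+1}>r_1,\dots,\zeta^*_{i+k}>r_k$ tends to $e^{-r_1-\dots-r_k}$.

**Theorem 4.** Let $\Lambda_N$ be the length of the longest run of positive $m$-th differences around the circle. As $N\to\infty$, in probability,
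$$\frac{\log N}{\Lambda_N}-\alpha\,(\log\log N-\log\log\log N)\to-\alpha\log\alpha-\gamma .$$

For $m=2$, a convex stretch has probability $n^{-3n/2}e^{\gamma n+o(n)}$, and $\Lambda_N\sim\frac23\log N/\log\log N$. At every $\beta$ the longest run is therefore two thirds of its Poisson value. On the stretch, the Jacobian is $s_i=1+(\beta n)^{-1/2}U'(i/n)+o(n^{-1/2})$. The Hessian is $\beta^{-1/2}n^{-3/2}U''(i/n)$ times an exponential noise, in the sense of (b).

Below, $n\to\infty$ and $N/n\to\infty$ unless stated otherwise. The positive constants $C,c$ and all error terms may depend on $\beta$, $m$ and fixed test functions. They are uniform over the configurations considered.

## 4 The optimal profile

For $V\in L^2_{\rm loc}(\mathbb R)$, and for bounded $f$ with compact support and zero integral, put
$$Q(V)=\iint_{s<t}\Big(\frac{V(t)-V(s)}{t-s}\Big)^2ds\,dt,\qquad \sigma^2(f)=\frac1{2\pi^2}\int\frac{|\hat f|^2}{|\omega|}\,d\omega .$$
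When $Q(V)$ is finite, it equals $\frac12\int|\omega||\hat V|^2d\omega$, and Plancherel's theorem gives the usual duality
$$\Big|\int fV\Big|\le\sigma(f)\,Q(V)^{1/2}.\tag{8}$$
Let $\mathcal W$ be the set of $w\in C^{m+1}(\mathbb R)$ that vanish outside $(0,1)$ and are bounded below on $[0,1]$ by a positive multiple of $w_0(t)=(t(1-t))_+^{m+2}$.

**Lemma 1.**

(i) $J$ has a unique minimizer $w_*$. It is continuous, it is positive on $(0,1)$, and $U^{(m)}=1/w_*$ there.

(ii) Some sequence in $\mathcal W$ converges to $w_*$ in $H^\alpha$, with $J\to\kappa_m$.

(iii) For every $\varepsilon>0$ there is $V\in C_c^\infty(\mathbb R)$ with $V^{(m)}>0$ on $[0,1]$ and
$$\int_0^1\log V^{(m)}-\tfrac12Q(V)\ge\kappa_m-1-\varepsilon .$$

*Proof.* (i) On functions supported in $[0,1]$, $\mathcal N^{1/2}$ is equivalent to the $H^\alpha$ norm, and the embedding into $C[0,1]$ is compact. So $J$ is coercive and, by Fatou's lemma, weakly lower semicontinuous. It is strictly convex and $J(w_0)<\infty$, so the minimizer exists and is unique.

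Varying a scalar multiple gives $\mathcal N(w_*)=1$. By (6), $U\in H^{1/2}$ and $Q(U)=1$. Also $\int\psi\,U^{(m)}=\mathcal N(\psi,w_*)$ for test functions $\psi$, where $\mathcal N(\cdot,\cdot)$ is the bilinear form of $\mathcal N$.

For nonnegative $\psi\in C_c^\infty(0,1)$, a one-sided variation and monotone convergence give $\int\psi/w_*\le\mathcal N(\psi,w_*)$. Thus $1/w_*$ is locally integrable in $(0,1)$. Since $w_*\in H^{3/2}$, the Cauchy–Schwarz inequality in Fourier variables gives
$$|w_*(t+h)-w_*(t)|\le C|h|\sqrt{\log(1/|h|)}\qquad(|h|<\tfrac12).$$
An interior zero would therefore contradict local integrability. Two-sided variations are now allowed, and they give $U^{(m)}=1/w_*$.

(ii) By compressing and mollifying, approximate $w_*$ in $H^\alpha$ by nonnegative $w_k\in C_c^\infty(0,1)$. For $\varepsilon>0$ we have $w_k+\varepsilon w_0\in\mathcal W$. By dominated convergence,
$$\int_0^1\log(w_k+\varepsilon w_0)\to\int_0^1\log(w_*+\varepsilon w_0)\ge\int_0^1\log w_* .$$
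Take a diagonal sequence with $\varepsilon\to0$.

(iii) By (i), $\int_0^1\log U^{(m)}-\frac12Q(U)=\kappa_m-1$. For $r<1$, the function $U(\frac12+r(t-\frac12))$ has the same $Q$, and its $m$-th derivative is continuous and positive near $[0,1]$. The integral of the logarithm converges as $r\uparrow1$. Mollifying and cutting off far away approximates this function in both $H^{1/2}$ and $C^m[0,1]$. ∎

We have no closed form for $\kappa_m$, but it can be bounded. For $m=2$, the function $w=(t(1-t))_+^{3/2}$ satisfies $(-d^2/dt^2)^{3/2}w=6$ on $(0,1)$. Hence $\mathcal N(w)=9/64$ and $\frac6\pi\int w_*=\mathcal N(w_*,w)\le\frac38$. Jensen's inequality and the trial function $8w/3$ give
$$\tfrac12+\log\tfrac{16}\pi\le\kappa_2\le\tfrac72-\log\tfrac83 .$$

## 5 The rigidity of the Coulomb gas

Define a typical set $B$ and two larger sets $G\subset G'$:
$$B=\{|u_j|\le(n+|j|)^{1/20}\text{ for all }j,\quad s_j\ge n^{-2}\text{ for }|j|\le2n\},$$
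$$G=\{|u_j|\le(n+|j|)^{4/5}\text{ for all }j\},\qquad G'=\{|u_j|\le2(n+|j|)^{4/5}\text{ for all }j\}.$$

**Lemma 2.** $P_N(B)\to1$ as $n\to\infty$, uniformly in $N\ge2$.

*Proof.* The Hessian of $H$ in a periodic direction $v$ is $\sum_ev_e^2/x_e^2$. So $P_N$ is log-concave, and so is the law of each $x_e$ [13]. A log-concave density on the line with mean $\mu$ and variance $b^2$ is at most $Cb^{-1}e^{-c|t-\mu|/b}$ [14]. In particular $b\le C\,\mathbb E|X-\mu|$, which is at most $2C\mu$ for a positive variable $X$. Shift invariance gives $\mathbb Ex_e=|e|$, and hence $\mathbb Ex_e^2\le C|e|^2$.

The form $q(v)=\sum_ev_e^2/|e|^2$ has the Fourier multiplier $\pi\theta-\theta^2/2$, where $\theta=2\pi l/N$ and $0<l<N$. Choose a periodic $v^*$ such that $v_k-v_0=\sum_ev^*_ev_e/|e|^2$ for all periodic $v$. Then
$$q(v^*)=\frac1N\sum_\theta\frac{|e^{\mathrm ik\theta}-1|^2}{\pi\theta-\theta^2/2}\le C\log(2+|k|).$$
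The Brascamp–Lieb inequality [13] states that $\operatorname{Var}F\le\beta^{-1}\mathbb E\sup_v(\nabla F\cdot v)^2/\operatorname{Hess}H[v]$. With the Cauchy–Schwarz inequality it gives
$$\operatorname{Var}u_k\le\frac1\beta\sum_e\frac{(v^*_e)^2}{|e|^4}\,\mathbb Ex_e^2\le C\log(2+|k|).$$
The density bound now gives $P_N(|u_k|>t)\le Ce^{-ct/\sqrt{\log(2+|k|)}}$ and $P_N(s_j<n^{-2})\le Cn^{-2}$. A union bound completes the proof. ∎

For bounded $f$ with compact support and zero integral, put
$$V_x(t)=n^{-1/2}u_{\lfloor nt\rfloor},\qquad S_f(x)=\int fV_x .$$

**Lemma 3.** We have $P_N(G^c)\le Ce^{-cn^{6/5}}$ and
$$\log\mathbb E\big[e^{nS_f};G'\big]\le\frac{n\,\sigma^2(f)}{2\beta}+o(n).\tag{9}$$

*Proof.* Put
$$d(x,x')^2=\sum_e\frac{(x_e-x'_e)^2}{\max(x_e,x'_e)^2}.$$
Since $\varphi''(t)=t^{-2}$, for $0<\tau<1$ we have
$$\tau H(x)+(1-\tau)H(x')-H(\tau x+(1-\tau)x')\ge\tfrac12\tau(1-\tau)\,d(x,x')^2 .$$
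Let $p$ be the density of $P_N$, and let $F$ take values in $[-\infty,\infty)$. The Prékopa–Leindler inequality [13], applied to $pe^F$, $p\mathbf 1_B$ and $p$, gives
$$\log\mathbb Ee^F\le\sup_{x,\ x'\in B}\Big[F(x)-\frac{\beta(1-\tau)}2d(x,x')^2\Big]-\frac{1-\tau}\tau\log P_N(B).\tag{10}$$

Let $x\notin G$ and $x'\in B$. By periodicity, $|u_j|>t:=(n+|j|)^{4/5}$ for some $0<|j|\le N/2$. By reflection we may take $j>0$. Put $r=\lfloor t/8\rfloor$.

- If $u_j>t$, the edges $(i,i')$ with $-r<i\le0$ and $j\le i'<j+r$ satisfy $x_e\ge j+t$ and $x'_e\le j+t/2$.
- If $u_j<-t$, then $j>t$, and the edges with $0\le i<r$ and $j-r<i'\le j$ satisfy $x_e\le j-t$ and $x'_e\ge j-t/2$.

In both cases $r^2$ distinct edges each contribute at least $t^2/(16(n+j)^2)$ to $d^2$. So $d^2\ge cn^{6/5}$. The first claim is (10) with $\tau=\frac12$, $F=0$ on $G^c$, and $F=-\infty$ on $G$.

For (9), let $Q_K$ be the part of the integral $Q$ over $-K\le s$, $t\le K$, $t-s\ge1/K$. We claim that for each $\varepsilon>0$ there is $K$ such that
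$$\Big|\int fV\Big|\le(\sigma(f)+\varepsilon)\,Q_K(V)^{1/2}\quad\text{for all }V\in L^2_{\rm loc}.\tag{11}$$
Otherwise there are $V_K$ with $\int fV_K=1$, $\int_0^1V_K=0$ and $Q_K(V_K)\le(\sigma(f)+\varepsilon)^{-2}$. For $K\ge2$, $Q_K$ controls the $L^2[-K,K]$ norm modulo constants. So a subsequence converges weakly in $L^2_{\rm loc}$. By lower semicontinuity its limit violates (8), which proves (11).

Let $x\in G'$ and $x'\in B$. The edges that enter $Q_K(V_x-V_{x'})$ have length at least $n/K-1$, and they satisfy $\max(x_e,x'_e)=(1+o(1))|e|$. Hence $Q_K(V_x-V_{x'})\le(1+o(1))\,d^2/n$. Since $S_f(x')=o(1)$, (11) gives
$$nS_f(x)\le(\sigma(f)+2\varepsilon)\sqrt n\,d(x,x')+o(n).$$
Apply (10) with $F=nS_f$ on $G'$ and $F=-\infty$ elsewhere. Maximize over $d$, and then let $\varepsilon$ and $\tau$ tend to zero. ∎

We shall modify blocks $[p,q]$ of $O(n)$ labels. An edge *touches* the block if it has a representative with an endpoint strictly between $p$ and $q$. A touching edge is *inner* if it lies in $[p,q]$, and *crossing* otherwise. There are $O(n)$ touching edges and $O(\min(k,n))$ crossing edges of length $k$.

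**Lemma 4.** Consider a family with $O(\min(k,n))$ edges of each length $k$. Suppose that $|t_e-1|\le C(n+|e|)^{1/20}/|e|$ throughout the family, and that $t_e\ge n^{-3}$ when $|e|\le n^{1/10}$. Then $\sum_e\varphi(t_e)=O(n^{1/4})$.

*Proof.* There are $O(n^{1/5})$ edges with $|e|\le n^{1/10}$, and each contributes $O(n^{1/20})$. For the others, $\varphi(t_e)\le C(t_e-1)^2$. Their total is at most $C\sum_k\min(k,n)(n+k)^{1/10}k^{-2}=O(n^{1/10}\log n)$. ∎

We also need the effect of a periodic displacement $h$ on the energy. Directly from (3),
$$H(x+h)-H(x)=\sum_e\Big[\frac{h_eu_e}{|e|\,x_e}+\varphi\Big(1+\frac{h_e}{x_e}\Big)\Big].\tag{12}$$

## 6 The upper bound

Put
$$b=\lceil n^{9/10}\rceil,\quad p=mb,\quad q=n-2b,\quad \nu=q-p,\quad I=\{p+1-m,\dots,q-1-m\}.$$
Fix $w\in\mathcal W$, and define
$$\zeta_i=\sqrt\beta\,n^\alpha w(i/n)\,\Delta^mx_i,\qquad f=(-1)^m\sqrt\beta\,w^{(m)} .$$
Then $\sigma^2(f)=\beta\mathcal N(w)$. Let $\Pi$ be the law of independent mean-one exponential variables indexed by $I$.

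**Proposition 1.** Let $g$ be bounded, with compact support and zero integral. Uniformly over Borel sets $D\subset\mathbb R^I$,
$$\mathbb E\big[e^{nS_g};\,A\cap G\cap\{(\zeta_i)_{i\in I}\in D\}\big]\le\Pi(D)\,n^{-\alpha n}\exp\Big(n\Big[\log\frac\rho{\sqrt\beta}-\int_0^1\log w+\frac{\sigma^2(f+g)}{2\beta}+o(1)\Big]\Big).$$

*Proof.* **Step 1: the block is nearly equally spaced.** Let $x\in A\cap G$. Every divided difference of $u$ of order $m$, at integer nodes in $[0,n+m-1]$, is a convex combination of those at consecutive nodes [15]. It is therefore positive. So if a polynomial $R$ of degree less than $m$ interpolates $u$ at nodes $t_1,\dots,t_m$, then $u_t-R(t)$ has the sign of $\prod_l(t-t_l)$.

Let $(m-1)b\le i\le n-b$ and take $t=i+1$. The nodes $i,i-b,\dots,i-(m-1)b$ give a lower bound on $u_{i+1}$. The nodes $i+b,i,\dots,i-(m-2)b$ give an upper bound. In both cases $R(i)=u_i$, and Lagrange's formula gives $|R'|\le Cn^{4/5}/b$ on $[i,i+1]$. Thus
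$$|s_i-1|\le\delta:=Cn^{-1/10}\qquad\text{for }(m-1)b\le i\le n-b .$$
Use this for $|e|\le b$, and use $x\in G$ for $|e|>b$. Every edge touching $[p,q]$ then satisfies
$$\frac{|u_e|}{|e|}\le Cn^{-1/10}\min\{1,(n/|e|)^{1/5}\}.\tag{13}$$

**Step 2: a circular ensemble is inserted into the block.** Let $\xi$ be a configuration of period $\nu$ in the set $B$, defined with the same $n$. Write $H_\nu(\xi)$ for its energy. Put
$$h_{p+i}=(1-\delta)(\xi_i-i)\qquad(0\le i\le\nu),$$
and $h=0$ at the other residues modulo $N$. Then $x'=x+h$ differs from $x$ only at labels strictly inside the block. Its spacings in the block are at least $(1-\delta)n^{-2}$. Since $|h_i|\le Cn^{1/20}$, we have $x'\in G'$ and $S_{f+g}(x')=S_{f+g}(x)+o(1)$.

We bound the terms of (12).

- By (13), the terms linear in $h$ total $O(n\cdot n^{1/20}\cdot n^{-1/10}\log n)=o(n)$.
- The $\varphi$ terms of the crossing edges total $o(n)$, by (13) and Lemma 4.
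- For an inner edge $e$, let $\bar e$ be $e$ shifted by $-p$, and put $\theta=(1-\delta)|e|/x_e\le1$. Convexity and $\varphi(1)=0$ give
$$\varphi\Big(1+\frac{h_e}{x_e}\Big)=\varphi\Big(1-\theta+\theta\,\frac{\xi_{\bar e}}{|e|}\Big)\le\varphi\Big(\frac{\xi_{\bar e}}{|e|}\Big).$$

The edges $\bar e$ are distinct modulo $\nu$, and all terms of $H_\nu$ are nonnegative. Therefore
$$H(x')\le H(x)+H_\nu(\xi)+o(n).$$

Write $x=(y,z)$, where $y=(x_{p+1},\dots,x_{q-1})$, and put
$$Z(z)=\int e^{-\beta H(y',z)+nS_{f+g}(y',z)}\,\mathbf 1_{G'}(y',z)\,dy' .$$
Restrict this integral to the configurations $x'$ above. The Jacobian is $(1-\delta)^{\nu-1}=e^{o(n)}$, and $\int_Be^{-\beta H_\nu}d\xi=P_\nu(B)/M_\nu$. By (4) and Lemma 2,
$$e^{-\beta H(x)+nS_{f+g}(x)}\le\rho^ne^{o(n)}Z(z)\qquad\text{for all }x\in A\cap G.\tag{14}$$

**Step 3: integration over the differences.** Since $m\ge2$, we have $\Delta^mx=\Delta^mu$. Summation by parts gives $\sum_{i=0}^{n-1}\zeta_i=nS_f+O(n^{3/10})$ on $G$. On $A$ these $\zeta_i$ are nonnegative, so
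$$nS_g\le nS_{f+g}-\sum_{i\in I}\zeta_i+o(n).$$
For fixed $z$, the map $y\mapsto(\Delta^mx_i)_{i\in I}$ is affine and triangular with unit diagonal. By (14), the expectation in the proposition is therefore at most
$$\rho^ne^{o(n)}\,\Pi(D)\prod_{i\in I}\big(\sqrt\beta\,n^\alpha w(i/n)\big)^{-1}\cdot M_N\int Z(z)\,dz .$$
The last factor is $\mathbb E[e^{nS_{f+g}};G']$, which is bounded by (9). Finally $|I|=n-O(n^{9/10})$, and $\sum_{i\in I}\log w(i/n)=n\int_0^1\log w+o(n)$ because $|\log w|\le C+|\log w_0|$. ∎

## 7 The lower bound

The lower bound is local. It holds jointly with any event that concerns distant spacings.

**Proposition 2.** For each $\varepsilon>0$ there is $L$ with the following property, once $n$ and $N/n$ are large. If the event $F$ is determined by the spacings $s_j$ with $j\notin[-Ln,Ln]+N\mathbb Z$, then
$$P_N\big(A\cap\{s_{-1}\ge n^{-3}\}\cap F\big)\ge n^{-\alpha n}e^{(\gamma-\varepsilon)n}\,P_N(B\cap F).$$

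*Proof.* Fix $\varepsilon'\in(0,1)$ and $V\in C_c^\infty(\mathbb R)$ with $V^{(m)}>0$ on $[0,1]$. Let $V$ be supported in $[-K,K]$, with $K\ge2$, and put $L=K+1$.

The block is now $[0,\nu]$, with $\nu=n+m-1$. Write $x=(y,z)$, where $y=(x_1,\dots,x_{\nu-1})$. Let $H_{\rm out}(z)$ be the energy of the edges that do not touch the block. We consider only those $z$ for which the section $B_z=\{y:(y,z)\in B\}$ has positive volume. For them, $\ell:=x_\nu=\nu+O(n^{1/20})$.

**Step 1: the weight of a typical block.** For $y\in B_z$, put $r=\nu/\ell=1+O(n^{-19/20})$ and $\xi_i=rx_i$ for $0\le i\le\nu$. Extend $\xi$ with period $\nu$.

The edges of $H_\nu(\xi)$ are the pairs $(i,j)$ with $0\le i<\nu$ and $j>i$. Those with $j>\nu$ contribute $o(n)$ by Lemma 4, and $(0,\nu)$ contributes zero. The rest are the inner edges of the block. For these,
$$\varphi(rt)-\varphi(t)=(r-1)(t-1)+\varphi(r),$$
so the rescaling changes their total energy by $O(n^{1/10}\log n)$. Crossing edges have nonnegative energy. Hence $H(y,z)\ge H_{\rm out}(z)+H_\nu(\xi)-o(n)$, and (4) gives
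$$\int_{B_z}e^{-\beta H(y,z)}dy\le\rho^{-n}\,e^{-\beta H_{\rm out}(z)+o(n)} .\tag{15}$$

**Step 2: a set of small perturbations.** Put $\mu_i=(1-\varepsilon')n^{-\alpha}V^{(m)}(i/n)$. We construct a set $Y$ of sequences $\eta_0,\dots,\eta_\nu$ with $\eta_0=\eta_\nu=0$ such that
$$\Delta^m\eta_i>-\mu_i\ \ (0\le i<n),\qquad|\Delta\eta_i|\le Cn^{-19/20},\qquad\operatorname{Vol}Y\ge e^{n-o(n)}\prod_{i<n}\mu_i .\tag{16}$$
As coordinates use $\Delta^k\eta_0$ for $2\le k<m$, and $\Delta^m\eta_i$ for $0\le i<n$. This linear change of variables is the Dirichlet second difference followed by a unimodular map, so its determinant has modulus $\nu$.

Require $|\Delta^k\eta_0|\le n^{-m}$ and $\Delta^m\eta_i=\mu_i(X_i-1)$, where
$$X_i>0,\qquad\max_j\Big|\sum_{i<j}\mu_i(X_i-1)\Big|\le n^{11/20-\alpha},\qquad\sum_{i<n}X_i\ge n-n^{11/20}.$$
By Kolmogorov's inequality, independent mean-one exponential variables satisfy these conditions with probability at least $\frac12$. Their density on this set is at most $e^{-n+n^{11/20}}$, which gives the volume bound. Repeated summation gives $|\Delta\eta_i-\Delta\eta_0|\le Cn^{-19/20}$. Since $\sum_i\Delta\eta_i=0$, (16) follows.

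**Step 3: the gas is bent.** Put
$$v(t)=\sqrt n\sum_{l\in\mathbb Z}V\Big(\frac{t-lN}n\Big),\qquad\Theta(t)=t+v(t)-v(0).$$
Then $\Theta'=1+O(n^{-1/2})$. Applied to every point, $\Theta$ is a diffeomorphism of the configuration space.

For $\eta\in Y$, let $\tilde x=(\tilde y,z)$, where
$$\tilde y_i=\Theta^{-1}\big(\Theta(i\ell/\nu)+\eta_i\big).$$
Uniformly for $0\le i<n$,
$$\Delta^m\Theta(i\ell/\nu)=n^{-\alpha}\big(V^{(m)}(i/n)+o(1)\big)>\mu_i .$$
So $\Theta\tilde x\in A$ by (16). Moreover $|\tilde u_j|\le C(n+|j|)^{1/20}$ for all $j$. It follows that $\Theta$ preserves the spacings outside $[-Ln,Ln]+N\mathbb Z$, and therefore preserves $F$. The spacing $s_{-1}$ of $\Theta\tilde x$ is at least $n^{-3}$. The map $(\eta,z)\mapsto\Theta\tilde x$ is injective. Its Jacobian is $e^{O(\sqrt n)}$, being a product of $O(n)$ factors $1+O(n^{-1/2})$.

The spacings of $\tilde x$ in the block are $1+O(n^{-1/2})$. Its inner energy is thus at most
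$$Cn\sum_k\min(n^{-1/2},n^{1/20}/k)^2=O(n^{11/20}).$$
Its crossing energy is $o(n)$ by Lemma 4. Hence $H(\tilde x)\le H_{\rm out}(z)+o(n)$.

For $e=(i,j)$, put $g_e=(v(\tilde x_j)-v(\tilde x_i))/\tilde x_e$. By (12),
$$H(\Theta\tilde x)-H(\tilde x)=\sum_e\Big[\frac{g_e\tilde u_e}{|e|}+\varphi(1+g_e)\Big].$$
Only $O(n)$ edges of each length have $g_e\ne0$. For them,
$$|g_e|\le Cn^{-1/2}\min(1,n/|e|),\qquad|\tilde u_e|\le C(n+|e|)^{1/20}.$$
The first terms therefore total $O(n^{11/20}\log n)$, and $\varphi(1+g_e)=(\frac12+o(1))g_e^2$.

For fixed $R$ and $|e|\le Rn$, the number $\sqrt n\,g_e$ is the divided difference of $V$ at $i/n+o(1)$ and $j/n+o(1)$. So $n^{-1}\sum_{|e|\le Rn}g_e^2$ converges, as a Riemann sum, to the part of $Q(V)$ with $t-s\le R$. Longer edges contribute at most $C/R$ to $n^{-1}\sum g_e^2$. Letting $R\to\infty$, we obtain
$$H(\Theta\tilde x)\le H_{\rm out}(z)+\tfrac n2\,Q(V)+o(n).\tag{17}$$

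**Step 4: integration.** Integrate (17) over $\eta\in Y$ and over the admissible $z\in F$, and compare with (15). By (16), the probability in the proposition is at least $P_N(B\cap F)$ times
$$n^{-\alpha n}\exp\Big(n\Big[\log\rho+1+\log(1-\varepsilon')+\int_0^1\log V^{(m)}-\frac\beta2Q(V)-o(1)\Big]\Big).$$
Take $V$ to be $\beta^{-1/2}$ times a function from Lemma 1(iii), and take $\varepsilon'$ small. The bracket then exceeds $\gamma-\varepsilon$. ∎

## 8 The long runs

**Proof of Theorem 1.** Proposition 2, with $F$ the whole space, and Lemma 2 give the lower bound. Proposition 1, with $g=0$ and $D=\mathbb R^I$, gives
$$\log P_N(A\cap G)\le-\alpha n\log n+n\big[\log(\rho/\sqrt\beta)+J(w)\big]+o(n).$$
Let $J(w)\to\kappa_m$ by Lemma 1(ii). By Lemma 3, $P_N(G^c)$ is negligible. ∎

**Proof of Theorem 2.** At unit density, the Gaussian ensemble near a bulk energy and the circular ensemble near a fixed angle converge to the same point process $\mathrm{Sine}_\beta$ [16]. Given the points of $\mathrm{Sine}_\beta$ outside a bounded interval, those inside have a joint density [17]. So almost surely there is no point at the origin and no $m$-th difference vanishes. The signs of the differences are unchanged by increasing affine maps. Hence the limit exists and agrees with the corresponding limit for the circular ensemble.

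In the circular ensemble, a given point is the first after a fixed angle with conditional probability equal to the preceding spacing divided by $N$. The limit is therefore $\lim_N\mathbb E[s_{-1};A]$. We have
$$n^{-3}P_N(A\cap\{s_{-1}\ge n^{-3}\})\le\mathbb E[s_{-1};A]\le Cn^{4/5}P_N(A)+\big(\mathbb Es_{-1}^2\;P_N(G^c)\big)^{1/2}.$$
Here $\mathbb Es_{-1}^2\le C$. Proposition 2, Theorem 1 and Lemma 3 complete the proof. ∎

**Proof of Theorem 3.** By Lemma 3 and Theorem 1, $P_N(G^c\mid A)\to0$.

(a) Apply Proposition 1 to $\theta g$, where $\theta\in\mathbb R$, and divide by (7). As $w\to w_*$, (6) gives
$$\frac{\sigma^2(f+\theta g)}{2\beta}\to\frac{\mathcal N(w_*)}2+\frac\theta{\sqrt\beta}\int gU+\frac{\theta^2\sigma^2(g)}{2\beta}.$$
Consequently
$$\limsup\frac1n\log\mathbb E\big[e^{n\theta S_g};G\mid A\big]\le\frac\theta{\sqrt\beta}\int gU+\frac{\theta^2\sigma^2(g)}{2\beta}.$$
Markov's inequality, with small $\theta$ of both signs, shows that $S_g\to\beta^{-1/2}\int gU$ in conditional probability.

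Put $V^{[k]}(t)=n^{k-1/2}\Delta^ku_{\lfloor nt\rfloor}$ for $k\ge1$, and let $\psi\in C_c^\infty(0,1)$. On $G$, summation by parts gives $\int\psi V^{[k]}=S_g+o(1)$ with $g=(-1)^k\psi^{(k)}$. Thus
$$\int\psi V^{[k]}\to\beta^{-1/2}\int\psi\,U^{(k)}.\tag{18}$$
On $A$, the function $V^{[m-1]}$ is nondecreasing in $(0,1)$, and its limit is continuous. Bounding its values by averages to the left and to the right turns (18) into locally uniform convergence. If $V^{[k+1]}$ converges locally uniformly, then $V^{[k]}$ is asymptotically equicontinuous, and (18) gives its locally uniform convergence too. This proves (a) by descending induction.

(b) The identity for $U^{(m)}$ is Lemma 1(i). Fix $\varepsilon>0$. For $(\zeta_i)_{i\in I}$, consider the two fractions defined as in (b), with thresholds $(1+\varepsilon)r_l$ and $(1-\varepsilon)r_l$. Let $D$ be the set on which either fraction differs from its mean under $\Pi$ by more than $\varepsilon$. The bounded differences inequality gives $\Pi(D)\le4e^{-c_1n}$, where $c_1>0$ depends only on $\varepsilon$ and $k$.

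By Lemma 1, choose $w\in\mathcal W$ with $J(w)<\kappa_m+c_1/2$ and $|w/w_*-1|<\varepsilon$ on $[\varepsilon,1-\varepsilon]$. Proposition 1 and (7) show that $(\zeta_i)\notin D$ with conditional probability tending to one. The fraction for $\zeta^*$ is then within $O(\varepsilon)$ of $e^{-r_1-\dots-r_k}$. Let $\varepsilon\to0$. ∎

**Proof of Theorem 4.** Fix $\varepsilon>0$, and put
$$D_N=\alpha(\log\log N-\log\log\log N-\log\alpha)-\gamma,\qquad n_\pm=\Big\lfloor\frac{\log N}{D_N\mp\varepsilon}\Big\rfloor .$$
Then $\alpha\log n_\pm=D_N+\gamma+o(1)$, and so
$$\log N-\alpha n_\pm\log n_\pm+\gamma n_\pm=\mp\varepsilon n_\pm+o(n_\pm).\tag{19}$$
Theorem 1 and a union bound give $P_N(\Lambda_N\ge n_+)\to0$.

Now take $n=n_-$, and apply Proposition 2 with $\varepsilon/2$. Put $\pi_n=n^{-\alpha n}e^{(\gamma-\varepsilon/2)n}$. The circle of labels contains $T=\lfloor N/(3Ln)\rfloor$ disjoint translates of $[-Ln,Ln]$. Let $A_a$ and $B_a$ be the corresponding translates of $A$ and $B$. Put
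$$F_a=\bigcap_{a'\ne a}A_{a'}^c,\qquad O=\bigcap_aA_a^c .$$
Each $F_a$ is determined by the spacings outside the $a$-th window and contains $O$. The events $A_a\cap F_a$ are disjoint. Hence
$$1\ge\sum_aP_N(A_a\cap F_a)\ge\pi_n\sum_aP_N(B_a\cap O)\ge T\pi_n\big(P_N(O)-P_N(B^c)\big).$$
By (19), $T\pi_n\to\infty$. Lemma 2 then gives $P_N(O)\to0$. So $n_-\le\Lambda_N<n_+$ with probability tending to one, and $|\log N/\Lambda_N-D_N|\le\varepsilon+o(1)$ on this event. Since $\varepsilon$ is arbitrary, the theorem follows. ∎
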